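\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tight Bounds for Maximum Flow Time on Related Machines with Immediate Dispatch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the online minimization of maximum flow time on $m$ machines with different speeds. A constant competitive ratio is known when jobs may wait in a central queue. Whether a constant is possible when every job must be sent to a machine as it arrives was left open by Bansal and Cloostermans [2016]. We show that it is not, and that the optimal ratio is $\Theta(\log m/\log\log m)$. We prove three results.
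\begin{itemize}
\item We give a deterministic immediate-dispatch algorithm with ratio $O(\log m/\log\log m)$. It resembles the method of canonical instances and proxy costs, which Li, Wang and Xing developed for weighted maximin shares, but handles queues that drain over time.
\item We prove that every immediate-dispatch algorithm has ratio $\Omega(\log m/\log\log m)$, even if it is randomized and the adversary is oblivious. To our knowledge, only constant lower bounds were known.
\item We show that the optimal ratio is $\Theta(k)$ for $k$ distinct speeds. If the algorithm's machines are $1+\epsilon$ times faster, the ratio drops to $O(\log(2/\epsilon))$ for every $m$.
\end{itemize}
\end{abstract}

\section{Introduction}

The flow time of a job is the time between its release and its completion. The maximum flow time is a basic measure of service quality, since it bounds the wait of every user. When all jobs are released together, it is the makespan. We consider \emph{related machines}, where a job of size $p$ takes time $p/s$ on a machine of speed $s$.

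Many systems have no central queue. A load balancer forwards each request to a server at once, and the request stays there. An algorithm of this kind is said to use \emph{immediate dispatch}. The restriction is harmless in two classical cases. On identical machines, sending each job to a least loaded machine is $(3-2/m)$-competitive for maximum flow time \cite{BCM98,Mas04}. On related machines, the Slow-Fit algorithm, which chooses the slowest machine with enough room, is $8$-competitive for makespan \cite{AAFPW97}.

Speeds and release times together create a conflict. Take one machine of speed $1$ and $\Delta$ machines of speed $1/\Delta$, where $\Delta$ is large. Small jobs have size $1/\Delta$ and large jobs have size $1$. Table~\ref{tab:intro} shows two arrival patterns, each of which can be repeated forever with constant flow time. If the left one is repeated, half of the small jobs must go to the fast machine, or the slow queues grow without bound. If the right one is repeated, the large jobs need the whole fast machine, and almost no small job may go there. The patterns look the same at time $0$.

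\begin{table}[h]
\centering
\begin{tabular}{c|cc}
\hline
time & small jobs & large jobs\\
\hline
$0$ & $2\Delta$ & $0$\\
$1$ & $2\Delta$ & $0$\\
\hline
\end{tabular}
\qquad
\begin{tabular}{c|cc}
\hline
time & small jobs & large jobs\\
\hline
$0$ & $2\Delta$ & $0$\\
$1$ & $0$ & $2$\\
\hline
\end{tabular}
\caption{Two arrival patterns that call for different uses of the fast machine.}
\label{tab:intro}
\end{table}

Neither the greedy algorithm nor Slow-Fit has a constant ratio for this problem \cite{ABFGK17,BC16}. Bansal and Cloostermans \cite{BC16} obtained the first constant ratio, $13.5$. Their Double-Fit algorithm collects jobs into batches and sorts each batch before assigning it. They asked whether a constant ratio can also be achieved with immediate dispatch. To our knowledge the question has remained open, and the only lower bounds for general algorithms have been constants, such as those inherited from makespan. This paper answers the question and determines the optimal ratio up to a constant factor.

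\subsection{Summary of Contribution}

We first give a deterministic immediate-dispatch algorithm with competitive ratio $(12+o(1))\ln m/\ln\ln m$ (Corollary~\ref{cor:upper}). It uses no preemption, no extra speed and no advance knowledge of the optimum.

Second, we prove a lower bound of $(\frac13-o(1))\ln m/\ln\ln m$ (Theorem~\ref{thm:lower}). It holds for randomized algorithms, and it allows preemption on each machine. Together with \cite{BC16}, this shows that a central queue improves the best ratio by a factor of $\Theta(\log m/\log\log m)$.

Finally, we examine the role of the speeds. The optimal ratio is $\Theta(k)$ for $k$ distinct speeds, and $\Theta(\log\kappa/\log\log\kappa)$ when all speeds are within a factor $\kappa$ (Theorem~\ref{thm:few}). With machines that are $1+\epsilon$ times faster, ratio $O(\log(2/\epsilon))$ is achievable, and no deterministic algorithm achieves $o(\sqrt{\log(1/\epsilon)})$ (Theorem~\ref{thm:speed}). This last pair of bounds is not tight.

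\subsection{Other Related Work}

Anand et al.\ \cite{ABFGK17} gave a $(1+\epsilon)$-speed $O(1/\epsilon)$-competitive algorithm for maximum flow time on unrelated machines. It does not dispatch immediately. Avrahami and Azar \cite{AA07} studied immediate dispatch for total flow time on identical machines. For online makespan on related machines, the deterministic ratio $5.828$ of \cite{BCK00} was recently improved to about $4.857$ by Chen and Xiao \cite{CX26}, who also proved a randomized lower bound of $e$.

Our canonical instances have the server hierarchy that Bar-Noy, Freund and Naor \cite{BFN01} studied for load balancing. Canon, Dugois and Marchal \cite{CDM22} proved a logarithmic lower bound for maximum flow time with immediate dispatch when the jobs' sets of permitted machines form a chain. There the chain is revealed with the jobs. On related machines the order is known from the start, so that bound does not apply.

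Our method has a parallel in fair division. Li, Wang and Xing \cite{LWX25} obtained a constant approximation of the weighted maximin share for chores, a share that is defined by a makespan problem on related machines. They do not consider release times or flow time. Section~\ref{sec:overview} explains what we share with their work. Our proofs do not depend on any cited theorem.

\section{Definitions and Technical Overview}

We write $[k]=\{1,\ldots,k\}$. There are $m\ge2$ machines with known speeds $s_1\ge\cdots\ge s_m>0$. Finitely many jobs arrive one by one. Job $j$ has a size $p_j>0$ and a release time $r_j$, with $r_1\le r_2\le\cdots$. The \emph{volume} of a set of jobs is its total size. Each job is processed on a single machine.

\subsection{Solution Concepts}

Let $\OPT$ be the smallest maximum flow time of an offline schedule.

\begin{definition}
An \emph{immediate-dispatch} algorithm assigns each job irrevocably to a machine when the job arrives, without knowing the later jobs. It is \emph{$\rho$-competitive} if its expected maximum flow time is at most $\rho\cdot\OPT$ on every fixed job sequence.
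\end{definition}

Suppose that a machine of speed $s$ processes a set $S$ of jobs in order of arrival (FIFO) and never idles needlessly. Its unfinished volume at time $t$, called its \emph{backlog}, is
\begin{equation}\label{eq:backlog}
b=\max_{t'\le t}\Big\{\sum_{j\in S:\ t'\le r_j\le t}p_j-s\,(t-t')\Big\}.
\end{equation}
Its \emph{height} is $b/s$. The flow time of a job equals the height of its machine just after the job is assigned. Any other way of processing $S$, with or without preemption, has unfinished volume at least $b$ at time $t$, and so has a job with flow time at least $b/s$. We may therefore assume FIFO throughout. The objective is then the largest height ever reached.

\subsection{Technical Overview}\label{sec:overview}

Li, Wang and Xing \cite{LWX25} pass to a \emph{canonical instance} whose agents form groups with geometrically decreasing weights. An item may go only to an \emph{active} agent, for whom it is small enough. Large items must fit into a prefix of the groups, and this lets them control true costs by \emph{proxy costs} built from the prefix sums of the group weights.

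Our algorithm has a similar outline. We group the machines by powers of a parameter $\Delta$ and merge each group into one server. We cannot round the speeds, or discard very slow machines, because any lost capacity builds up over a long input. Our proxy is a lower bound, updated online, on the backlog that a good schedule must have on each prefix of the servers.

Each prefix gets a quota, equal to its proxy plus $\theta$ times its total speed. A job starts at its last active server and moves toward the first server as far as the quotas allow. The principle of keeping the fast machines supplied with work is due to Bansal and Cloostermans \cite{BC16}. The quotas let us apply it without batches. The danger is that a prefix with an idle server drains more slowly than its quota. We show that heights rise by at most $3$ from one server to the next, so an idle server is followed by about $\theta/3$ low servers. If $\theta\approx3\log_\Delta m$, the remaining servers are too slow to matter. The resulting ratio is $O(\Delta+\log_\Delta m)$.

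For the lower bound we use groups of total speed $1,1,2,4,\ldots$, which are the group weights of the hard instance in \cite{LWX25}. The adversary is new. It first brings the algorithm to a state where the backlog of each prefix can hardly be increased. It then sends a wave of ever smaller jobs. If the algorithm moved one of them to the fastest machine, another continuation of the input would increase one of these backlogs. The fastest machine therefore runs out of work, which increases the total backlog instead.

\section{Canonical Instance and Online Implementation}\label{sec:can}

A \emph{server} is a FIFO queue, with backlog and height defined as for a machine. We call its speed its \emph{weight}.

\begin{definition}[Canonical Instances]
A \emph{canonical instance} has servers $1,\ldots,k$ with positive weights $W_1,\ldots,W_k$, and a job sequence with the following properties.
\begin{itemize}
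\item \emph{Nested:} each job $j$ comes with a type $\tau_j\in[k]$. It may be assigned only to the servers $1,\ldots,\tau_j$, which are \emph{active} for $j$.
\item \emph{Small jobs:} $p_j\le W_g$ for every server $g$ that is active for $j$.
\item \emph{Feasible:} some assignment to active servers keeps all heights at most $1$.
\end{itemize}
For an integer $d\ge1$, the weights have \emph{depth at most $d$} if $\sum_{f>g+d}W_f\le W_g$ for all $g\in[k]$.
\end{definition}

Consider an online algorithm whose input has the first two properties. We call it \emph{$\alpha$-bounded} if it never stops on a feasible input and, for each arriving job, it either stops or assigns the job to an active server so that all heights remain at most $\alpha$.

For $\Delta\ge1$, a \emph{$\Delta$-grouping} partitions the machines into nonempty sets $G_1,\ldots,G_k$ of consecutive machines, fastest first, such that speeds within a set differ by a factor of at most $\Delta$. Its weights are $W_g=\sum_{i\in G_g}s_i$.

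\begin{theorem}\label{thm:can}
If there is an $\alpha$-bounded algorithm for the weights of a $\Delta$-grouping, then there is a $4(\alpha+2\Delta)$-competitive immediate-dispatch algorithm for the original machines.
\end{theorem}

The proof is in Appendix~\ref{app:can}. The additive term $2\Delta$ comes from spreading the jobs of a server over its machines, and the factor $4$ comes from guessing $\OPT$.

\section{A $(3d+2)$-Bounded Algorithm for Canonical Instances}\label{sec:main}

Let $h_g$ be the current height of server $g$. The weight and the backlog of the first $g$ servers are
\[
P_g=\sum_{f\le g}W_f\qquad\text{and}\qquad B_g=\sum_{f\le g}W_fh_f.
\]
The algorithm has a parameter $\theta\ge3$. It maintains \emph{proxy backlogs} $Q_1,\ldots,Q_k$, which define the \emph{quotas}
\[
U_g=Q_g+\theta P_g.
\]
We set $P_0=B_0=Q_0=U_0=0$.

\subsection{Main Result and the Algorithm}

Algorithm~\ref{alg:main} takes two steps for each job. The \emph{waiting step} accounts for the time since the previous arrival. The \emph{dispatch step} updates the proxies and assigns the job. The proxy update is a fractional form of Slow-Fit \cite{AAFPW97}.

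\begin{algorithm}[h]
\caption{Dispatching by Prefix Quotas}\label{alg:main}
\DontPrintSemicolon
Set $h_g\gets0$ and $Q_g\gets0$ for all $g\in[k]$.\;
\For{each job, with size $p$ and type $\tau$}{
Let $\delta\ge0$ be the time since the previous arrival ($0$ for the first job).\;
\tcp{Waiting step}
\For{$g=1,\ldots,k$}{
$h_g\gets\max\{h_g-\delta,\,0\}$ and $Q_g\gets\max\{Q_g-\delta P_g,\,Q_{g-1}\}$.\;
}
\tcp{Dispatch step}
\lFor{$g=\tau,\ldots,k$}{$Q_g\gets Q_g+p$.}
\lFor{$g=\tau-1$ down to $1$}{$Q_g\gets\max\{Q_g,\,Q_{g+1}-W_{g+1}\}$.}
\lIf{$Q_1>W_1$}{stop.}
$x\gets\tau$.\;
\lWhile{$x>1$ and $B_{x-1}+p\le U_{x-1}$}{$x\gets x-1$.}
Assign the job to server $x$ and set $h_x\gets h_x+p/W_x$.\;
}
\end{algorithm}

\begin{theorem}\label{thm:main}
If the weights have depth at most $d$, then Algorithm~\ref{alg:main} with $\theta=3d$ is $(3d+2)$-bounded.
\end{theorem}

\begin{corollary}\label{cor:upper}
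For every $\Delta>1$, there is a deterministic immediate-dispatch algorithm with competitive ratio $12\lceil\log_\Delta m\rceil+8\Delta+8$. In particular, ratio $(12+o(1))\ln m/\ln\ln m$ is achievable.
\end{corollary}

\begin{proof}
Group the machines by the value of $\lfloor\log_\Delta(s_1/s_i)\rfloor$, and let $d=\lceil\log_\Delta m\rceil$. This is a $\Delta$-grouping. If $f>g+d$, every machine of $G_f$ is at least $\Delta^d\ge m$ times slower than every machine of $G_g$. Hence $\sum_{f>g+d}W_f\le W_g$, and Theorems~\ref{thm:can} and~\ref{thm:main} apply. For the second statement, take $\Delta=\ln m/(\ln\ln m)^2$.
\end{proof}

We now prove Theorem~\ref{thm:main}, starting with two properties of the proxies.

\begin{claim}\label{cla:stop}
The algorithm does not stop on a feasible input.
\end{claim}

\begin{proof}
Fix an assignment with heights at most $1$, and let $B_g^*$ be its backlog on the first $g$ servers, counting the jobs seen so far. We show by induction that $Q_g\le B^*_g$ for all $g$ after every step.

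In a waiting step, $B_g^*$ falls by at most $\delta P_g$ and remains at least $B^*_{g-1}$. This gives the inequality for $g=1,\ldots,k$ in turn. In a dispatch step, $B_g^*$ grows by $p$ for every $g\ge\tau$. For $g<\tau$, it does not fall, and it is at least $B^*_{g+1}-W_{g+1}$ because server $g+1$ has height at most $1$. This gives the inequality for $g=\tau-1,\ldots,1$ in turn. In particular, $Q_1\le B_1^*\le W_1$.
\end{proof}

\begin{claim}\label{cla:quota}
After every completed step, $\theta W_g\le U_g-U_{g-1}\le(\theta+1)W_g$ for all $g\in[k]$.
\end{claim}

\begin{proof}
We must show that $Q_{g-1}\le Q_g\le Q_{g-1}+W_g$. This holds initially. Let primes denote values after a step. In a waiting step, $Q'_g\ge Q'_{g-1}$ by definition. The upper bound follows from
\[
Q_g-\delta P_g\le Q_{g-1}-\delta P_{g-1}+W_g\le Q'_{g-1}+W_g.
\]
In a dispatch step, $Q_g-Q_{g-1}$ is unchanged for $g>\tau$. For $2\le g\le\tau$, we have $Q'_{g-1}=\max\{Q_{g-1},Q'_g-W_g\}$ and $Q_{g-1}\le Q_g\le Q'_g$, which give both bounds. Finally, $0\le Q'_1\le W_1$ since the algorithm did not stop.
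\end{proof}

Together with Claim~\ref{cla:stop}, part (ii) of the next lemma proves Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:inv}
Suppose that the weights have depth at most $d$ and that $\theta=3d$. After every completed step:
\begin{itemize}
\item[(i)] $B_g\le U_g$ for all $g\in[k]$;
\item[(ii)] $h_g\le\theta+2$ for all $g\in[k]$;
\item[(iii)] $B_{g-1}-B_{z-1}\ge(h_g-3)(P_{g-1}-P_{z-1})$ for all $1\le z<g\le k$.
\end{itemize}
\end{lemma}

Part (iii) says that the weighted average height of the servers $z,\ldots,g-1$ is at least $h_g-3$. For $z=g-1$ it reads $h_g\le h_{g-1}+3$.

\subsection{Proof of Lemma~\ref{lem:inv}}

All three properties hold initially. In each claim below, we assume that they hold before the step. Only the last claim uses the depth or the choice of $\theta$.

\begin{claim}\label{cla:dispatch}
A completed dispatch step preserves (i), (ii) and (iii).
\end{claim}

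\begin{proof}
Suppose that the job goes to server $x$. For $g\ge\tau$, both $B_g$ and $U_g$ grow by $p$. For $x\le g<\tau$, the while loop has checked that the job fits in the quota. For $g<x$, $B_g$ is unchanged and $U_g$ does not fall. This proves (i). From now on, all values are those after the step.

Only $h_x$ has changed, and it has grown. So it suffices to check (ii) and (iii) for $g=x$. If $x=1$, then $B_1\le U_1\le(\theta+1)W_1$ and we are done. Otherwise the loop ended because $B_{x-1}>U_{x-1}-p$. By (i), Claim~\ref{cla:quota} and $p\le W_x$,
\[
W_xh_x=B_x-B_{x-1}<U_x-U_{x-1}+p\le(\theta+2)W_x.
\]
Likewise, since $p\le W_{x-1}$, every $z<x$ satisfies
\[
B_{x-1}-B_{z-1}>U_{x-1}-U_{z-1}-p\ge(\theta-1)(P_{x-1}-P_{z-1}).
\]
As $\theta-1\ge h_x-3$, this proves (iii).
\end{proof}

\begin{claim}\label{cla:wait1}
A waiting step preserves (ii) and (iii).
\end{claim}

\begin{proof}
No height grows, so (ii) is preserved. If $h_g=0$ after the step, then (iii) is trivial for $g$. Otherwise server $g$ was busy throughout, so no height fell by more than $h_g$ did, and (iii) is preserved.
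\end{proof}

\begin{claim}\label{cla:wait2}
A waiting step preserves (i).
\end{claim}

\begin{proof}
Suppose not, and let $g$ be the smallest index with $B_g>U_g$ after the step. For every $z\in[g]$ we have $B_{z-1}\le U_{z-1}$, so Claim~\ref{cla:quota} gives
\begin{equation}\label{eq:suffix}
\sum_{f=z}^gW_fh_f=B_g-B_{z-1}>U_g-U_{z-1}\ge\theta\sum_{f=z}^gW_f.
\end{equation}
The quota $U_g$ fell by at most $\delta P_g$. Hence $B_g$ fell by less than $\delta P_g$, and some server $z\le g$ now has height $0$. By Claim~\ref{cla:wait1}, $h_f\le3(f-z)\le\theta$ for the servers $f$ with $z\le f\le z+d$, and $h_f\le\theta+2$ for all others. Therefore
\[
\sum_{f=z}^gW_f(h_f-\theta)\le-\theta W_z+2\sum_{f>z+d}W_f\le(2-\theta)W_z<0,
\]
which contradicts \eqref{eq:suffix}.
\end{proof}

The three claims prove Lemma~\ref{lem:inv} by induction over the steps.

\section{Lower Bounds}\label{sec:lower}

We now show that Corollary~\ref{cor:upper} is optimal up to a constant factor.

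\begin{theorem}\label{thm:lower}
Let $\Delta\ge2$ be an integer and let $m\ge(2\Delta)^\Delta$. There are $m$ speeds with the following property. For every randomized immediate-dispatch algorithm and every $\gamma>0$, there is a fixed job sequence with $\OPT\le3$ on which the algorithm has maximum flow time at least $\Delta$ with probability at least $1-\gamma$.
\end{theorem}

Thus no algorithm has ratio below $\Delta/3$. Taking the largest admissible $\Delta$ gives the bound $(\frac13-o(1))\ln m/\ln\ln m$.

\subsection{The Hard Instance}

Let $k=\Delta+1$. Set $W_1=1$ and $W_g=2^{g-2}$ for $2\le g\le k$, so that $W_g=P_{g-1}$ for $g\ge2$. Group $G_g$ has $n_g=W_g/u_g$ machines of speed $u_g=\Delta^{1-g}$. In particular, $G_1$ is a single machine of speed $1$. The groups contain
\[
1+\frac12\sum_{g=2}^k(2\Delta)^{g-1}\le(2\Delta)^\Delta
\]
machines. Any remaining machines have speed $u_k/\Delta$.

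A job of \emph{type $g$} has size $u_g$. A \emph{batch of type $g$} consists of $n_g$ such jobs and has volume $W_g$. For $2\le g\le k$ we define two \emph{blocks}.
\begin{itemize}
\item The \emph{rush} $R_g$ lasts one time unit. At its start, it releases two batches of type $g$ and one batch of each type $f>g$.
\item The \emph{decoy} $D_g$ lasts two time units. At its start, it releases the same jobs as $R_g$, in the same order. One unit later, it releases two batches of each type $f<g$ and one batch of each type $f>g$.
\end{itemize}
A decoy thus releases exactly two batches of every type. A \emph{word} is a finite, possibly empty, sequence of blocks played back to back from time $0$.

\begin{lemma}\label{lem:opt}
Every word has $\OPT\le3$.
\end{lemma}

\begin{proof}
We process a block with start $t$ and length $\ell$ during $[t+1,t+1+\ell)$. These intervals are disjoint, and all jobs of the block are released by time $t+1$. In a decoy, each machine of $G_f$ processes two jobs of type $f$. In the rush $R_g$, each machine of $G_f$ with $f\ge g$ processes one job of type $f$. Each machine of $G_f$ with $f<g$ processes $\Delta^{g-f}$ jobs of type $g$, which takes one time unit. These machines handle volume $P_{g-1}=W_g$, which is the second batch of type $g$. Every flow time is at most $1+\ell\le3$.
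\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

First fix the algorithm's random choices, so that it is deterministic. Call a word \emph{safe} if all heights stay below $\Delta$ when the algorithm runs on it. Every prefix of a safe word is safe. In a safe word, every job of type $g$ goes to $G_1\cup\cdots\cup G_g$, since it takes time at least $\Delta$ on any other machine.

For a safe word $\sigma$, let $\beta_g(\sigma)$ be the total backlog of $G_1\cup\cdots\cup G_g$ at the end of $\sigma$. This is at most $\Delta P_k$. For an unsafe word, set $\beta_g(\sigma)=\Delta P_k+1$.

The \emph{$g$-blocks} are all the decoys and the rushes $R_f$ with $f\le g$. A \emph{$g$-extension} of a word is obtained by appending zero or more $g$-blocks.

\begin{claim}\label{cla:beta}
Let $\sigma$ be a word.
\begin{itemize}
\item[(a)] If $\pi$ is a $g$-extension of $\sigma$, then $\beta_g(\pi)\ge\beta_g(\sigma)$.
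\item[(b)] Suppose that $\sigma$ is safe, $g<k$, and on $\sigma R_{g+1}$ the algorithm sends a job of the last block to $G_1$. Then $\beta_g(\sigma D_{g+1})\ge\beta_g(\sigma)+u_k$.
\item[(c)] Suppose that $\pi=\sigma R_2\cdots R_k$ is safe, and the algorithm sends no job of its last $k-1$ blocks to $G_1$. Then $\beta_k(\pi)\ge\beta_k(\sigma)+1$.
\end{itemize}
\end{claim}

\begin{proof}
(a) We may assume that $\pi$ is safe. A $g$-block of length $\ell$ releases jobs of types $1,\ldots,g$ with total volume exactly $\ell P_g$. They all go to the first $g$ groups, which process at most $\ell P_g$ during the block.

(b) We may assume that $\sigma D_{g+1}$ is safe, since $u_k\le1$. The algorithm cannot distinguish $D_{g+1}$ from $R_{g+1}$ when the block starts, so it sends the same job to $G_1$. This job has size at least $u_k$. Its type exceeds $g$, so it comes in addition to the volume counted in (a).

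(c) The word $\sigma$ has no release in the interior of its last time unit. So the machine of $G_1$ has backlog at most $\Delta-1$ at the end of $\sigma$. It receives nothing during the next $k-1=\Delta$ units, and therefore idles for at least one unit. In this period the $k$ groups receive volume $\Delta P_k$ and process at most $\Delta P_k-1$.
\end{proof}

Now let the choices be random, so that each $\beta_g(\sigma)$ is a bounded random variable. Put $\eta=\gamma u_k/k$, and let $\sigma_{k+1}$ be the empty word. For $g=k,k-1,\ldots,1$, choose a $g$-extension $\sigma_g$ of $\sigma_{g+1}$ such that
\[
\E[\beta_g(\sigma_g)]\ge\sup\{\E[\beta_g(\pi)]:\pi\text{ is a $g$-extension of }\sigma_{g+1}\}-\eta.
\]
These words depend on the algorithm but not on its random choices. Every $g$-extension $\pi$ of $\sigma_g$ is also a $g$-extension of $\sigma_{g+1}$. Hence $\beta_g(\pi)-\beta_g(\sigma_g)$ has expectation at most $\eta$, and it is nonnegative by Claim~\ref{cla:beta}(a). By Markov's inequality,
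\begin{equation}\label{eq:markov}
\Pr[\beta_g(\pi)\ge\beta_g(\sigma_g)+u_k]\le\gamma/k.
\end{equation}

Define $\omega_1=\sigma_1$ and $\omega_g=\omega_{g-1}R_g$ for $2\le g\le k$. Every $f$-block with $f\le g$ is a $g$-block, so $\omega_g$ is a $g$-extension of $\sigma_g$. The same is true of the word $\pi_g$ defined by
\[
\pi_g=\omega_gD_{g+1}\quad(g<k),\qquad\pi_k=\omega_k.
\]

Consider an outcome of the random choices for which $\omega_k$ is safe. Suppose that, for some $g<k$, a job of the last block of $\omega_{g+1}$ goes to $G_1$. Then parts (a) and (b) of Claim~\ref{cla:beta} give $\beta_g(\pi_g)\ge\beta_g(\sigma_g)+u_k$. If there is no such $g$, parts (a) and (c) give the same inequality for $g=k$. By \eqref{eq:markov} and a union bound over $g\in[k]$, the word $\omega_k$ is safe with probability at most $\gamma$. With Lemma~\ref{lem:opt}, this proves Theorem~\ref{thm:lower}. \qed

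\medskip

All releases occur at integer times. The bound therefore also holds for algorithms that may postpone each decision by less than one time unit, which is at least a third of $\OPT$ on these inputs.

\section{Competitive Ratios for Varying Speeds}\label{sec:vary}

Our two constructions also match when we measure the variety of the speeds instead of the number of machines.

\begin{theorem}\label{thm:few}
Let the number of machines be unrestricted. For both deterministic and randomized immediate-dispatch algorithms, the optimal competitive ratio is
\begin{itemize}
\item between $(k-1)/3$ and $12k+4$ if there are at most $k\ge3$ distinct speeds;
\item $\Theta(\log\kappa/\log\log\kappa)$ if $s_1/s_m\le\kappa$, as $\kappa\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Grouping equal speeds gives a $1$-grouping of depth at most $k-1$. Theorems~\ref{thm:can} and~\ref{thm:main} then give ratio $12k+4$. If $s_1/s_m\le\kappa$, the grouping in Corollary~\ref{cor:upper} has at most $1+\log_\Delta\kappa$ groups, and so has depth at most $\lceil\log_\Delta\kappa\rceil$. Take $\Delta=\sqrt{\ln\kappa}$. For the lower bounds, use the instance of Section~\ref{sec:lower} without the remaining machines. It has $\Delta+1$ distinct speeds and $s_1/s_m=\Delta^\Delta$.
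\end{proof}

The hard instance keeps the machines fully loaded, so one may expect spare capacity to help. A \emph{$(1+\epsilon)$-speed} algorithm runs machine $i$ at speed $(1+\epsilon)s_i$ and is compared with $\OPT$ for the original speeds.

\begin{theorem}\label{thm:speed}
For every $0<\epsilon\le1$, there is a deterministic $(1+\epsilon)$-speed immediate-dispatch algorithm with competitive ratio $24\lceil\log_2(2/\epsilon)\rceil+8$. When $m$ is unrestricted, every deterministic $(1+\epsilon)$-speed immediate-dispatch algorithm has ratio $\Omega(\sqrt{\log(1/\epsilon)})$ as $\epsilon\to0$.
\end{theorem}

The upper bound uses Algorithm~\ref{alg:main} with a different $\theta$. In a prefix that exceeds its quota, property (iii) forces the idle servers to have an exponentially small share of the weight, and the extra speed makes up for them. The proof is in Appendix~\ref{app:speed}.

\section{Conclusion and Discussion}

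We have shown that the optimal competitive ratio for maximum flow time on related machines with immediate dispatch is $\Theta(\log m/\log\log m)$, with or without randomization. The leading constant lies between $1/3$ and $12$, and we have not tried to optimize it.

Two further questions remain. With speed $1+\epsilon$, our bounds differ quadratically, and we do not know which is closer to the truth. Also, our adversary uses very long inputs, and it would be useful to know the optimal ratio as a function of the number of jobs.

\appendix
\section*{Appendix}

\section{Missing Proofs in Section~\ref{sec:can}}\label{app:can}

\subsection{Proof of Theorem~\ref{thm:can}}

We first describe a \emph{phase} with a guess $T>0$ for $\OPT$. A phase ignores all jobs assigned in earlier phases. Dividing all sizes and release times by $T$, we may take $T=1$ within the phase.

Let $u_g$ be the largest speed in $G_g$. The type of job $j$ is the largest $g$ with $p_j\le u_g$. We pass the job to a copy of the $\alpha$-bounded algorithm started at the beginning of the phase. If that copy chooses server $g$, we send the job to a machine of $G_g$ with the smallest height. The phase \emph{fails}, without assigning the job, if the job has no type or the copy stops. Every $g\le\tau_j$ satisfies $p_j\le u_g\le W_g$, so the input to the copy is nested and has small jobs.

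\begin{claim}\label{cla:merge}
If $T\ge\OPT$, the phase does not fail.
\end{claim}

\begin{proof}
Restrict an optimal assignment to the jobs offered to the phase. Its heights are at most $1$. A job on a machine of $G_g$ has size at most $u_g$, so it has a type and server $g$ is active for it. Assign all jobs of $G_g$ to server $g$. By \eqref{eq:backlog}, the backlog of this server is at most the sum of the backlogs of the machines in $G_g$, which is at most $W_g$. So the input to the copy is feasible.
\end{proof}

The next claim follows the standard analysis of FIFO \cite{BCM98,Mas04}.

\begin{claim}\label{cla:split}
Counting only the jobs of the phase, every machine always has height at most $\alpha+2\Delta$.
\end{claim}

\begin{proof}
A job sent to $G_g$ has size at most $u_g$, so it takes time at most $\Delta$ on any machine of $G_g$. Let $j$ be such a job, and let $\mu$ be the smallest height in $G_g$ just before $j$ is assigned. It suffices to show $\mu\le\alpha+\Delta$, and we may assume $\mu>0$.

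Consider the schedule of the earlier jobs of the phase on $G_g$. Let $t\le r_j$ be the earliest time such that all machines of $G_g$ are busy throughout $[t,r_j+\mu)$. Some machine is idle just before $t$. Each job goes to a machine on which it can start first, so every job released before $t$ has started before $t$. Each machine thus holds at most one such unfinished job at time $t$, and their remaining volume is at most $\Delta W_g$.

By \eqref{eq:backlog} for server $g$, the jobs released in $[t,r_j]$ and sent to $G_g$ have volume at most $(r_j-t+\alpha)W_g$. Hence
\[
(r_j+\mu-t)W_g\le\Delta W_g+(r_j-t+\alpha)W_g,
\]
which gives $\mu\le\alpha+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
We use the doubling method of \cite{AAFPW97}. Start with $T=p_1/s_1\le\OPT$. When a phase fails on a job, double $T$ and start a new phase with that job. By Claim~\ref{cla:merge}, the last guess is less than $2\OPT$, so the guesses sum to less than $4\OPT$. By \eqref{eq:backlog}, the true backlog of a machine is at most the sum of its backlogs computed separately for each phase. By Claim~\ref{cla:split}, a phase with guess $T$ contributes at most $(\alpha+2\Delta)T$ to the height. Every height is therefore at most $4(\alpha+2\Delta)\OPT$.
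\end{proof}

\section{Missing Proofs in Section~\ref{sec:vary}}\label{app:speed}

In this appendix, a height is still a backlog divided by the original speed. The algorithm's maximum flow time is its largest height divided by $1+\epsilon$.

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:speed}}

Make each machine its own server. Run Algorithm~\ref{alg:main} with $\theta=6\lceil\log_2(2/\epsilon)\rceil$, replacing the height update in the waiting step by
\[
h_g\gets\max\{h_g-(1+\epsilon)\delta,\,0\}.
\]
The proxies are unchanged, and feasibility refers to the original speeds. Claims~\ref{cla:stop}--\ref{cla:wait1} hold with the same proofs. We now prove Claim~\ref{cla:wait2} in this setting, with no assumption on the depth.

Suppose again that $g$ is the smallest index with $B_g>U_g$ after a waiting step. As before, \eqref{eq:suffix} holds and $B_g$ fell by less than $\delta P_g$. For $f\le g$, put $\phi_f=\theta+2-h_f\ge0$. For $a\ge0$, let $N(a)$ be the total weight of the servers $f\le g$ with $\phi_f>a$. We show that $N$ decays geometrically, by an argument in the style of the John--Nirenberg inequality \cite{JN61}.

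Split the servers counted in $N(a)$ into maximal runs $\{z,\ldots,y\}$ of consecutive indices. If $y<g$, then $\phi_{y+1}\le a$, and by (iii) the weighted average of $\phi$ on the run is at most $a+3$. If $y=g$, then this average is less than $2$ by \eqref{eq:suffix}. Summing over the runs gives
\[
6N(a+6)\le\sum_{f\le g:\ \phi_f>a}W_f(\phi_f-a)\le3N(a).
\]
Hence $N(\theta)\le2^{-\theta/6}P_g\le\epsilon P_g/2$. An empty server has $\phi_f>\theta$. So, among the first $g$ servers, a weight of at least $(1-\epsilon/2)P_g$ was busy throughout the step. Then $B_g$ fell by at least $(1+\epsilon)(1-\epsilon/2)\delta P_g\ge\delta P_g$, a contradiction.

Thus all heights in a phase with guess $T$ are at most $(\theta+2)T$. Servers and machines coincide, so Claim~\ref{cla:split} is not needed. Doubling as in Appendix~\ref{app:can} gives ratio $4(\theta+2)$. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:speed}}

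Use the instance of Section~\ref{sec:lower}, and put $\lambda=4k^2P_k$. Since $\lambda^k=2^{O(k^2)}$, for small $\epsilon$ we can choose $k=\Omega(\sqrt{\log(1/\epsilon)})$ with $\epsilon\lambda^k\le1/2$. Suppose that every word is safe for a deterministic $(1+\epsilon)$-speed algorithm.

The adversary repeats the following \emph{trial}. For $g=2,\ldots,k$ in turn, it starts the rush $R_g$. If the algorithm sends volume at least $1/k$ of these jobs to $G_1$, the adversary completes the block as the decoy $D_g$, and the trial ends with \emph{level} $\ell=g-1$. If this never happens, the trial has level $\ell=k$.

A trial lasts at most $k$ time units, so the extra speed removes volume at most $L=\epsilon kP_k$. A trial of level $\ell$ consists of $\ell$-blocks. By the count in Claim~\ref{cla:beta}(a), $\beta_f$ falls by at most $L$ for every $f>\ell$. For $f<\ell$, safety implies that $\beta_f$ falls by at most $kP_k$.

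Moreover, $\beta_\ell$ grows by at least $1/k-L$. If $\ell<k$, this follows from the count in Claim~\ref{cla:beta}(b). If $\ell=k$, the trial lasts $\Delta$ units and releases volume $\Delta P_k$. In this time $G_1$ processes at most $(\Delta-1)+(k-1)/k=\Delta-1/k$, and the other groups process at most $\Delta(P_k-1)+L$.

Each trial therefore increases $\sum_{f\in[k]}\lambda^f\beta_f$ by at least
\[
\frac{\lambda^\ell}{k}-2\lambda^{\ell-1}kP_k-2\lambda^kL
=2kP_k(\lambda^{\ell-1}-\epsilon\lambda^k)\ge kP_k.
\]
This sum is bounded, a contradiction. So some word is unsafe. On it the algorithm has maximum flow time at least $\Delta/(1+\epsilon)$, while $\OPT\le3$. The competitive ratio is thus at least $(k-1)/6$. \qed

\end{document}
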